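\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\End}{{\rm End}}
\newcommand{\rad}{{\rm rad}}
\newcommand{\irr}{{\rm irr}}
\newcommand{\add}{{\rm add}\,}
\newcommand{\md}{{\rm mod}\,}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Ga}{\mathit\Gamma}
\newcommand{\Da}{\mathit\Delta}
\newcommand{\Sa}{\mathit\Sigma}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Lemma}[Theo]{Lemma}
\newtheorem{Cor}[Theo]{Corollary}
\theoremstyle{definition}
\newtheorem{Defn}[Theo]{Definition}
\newtheorem*{Rem}{Remark}

\begin{document}

\title[Components with finite sections]{\sc Auslander-Reiten components with finite sections}
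\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We prove that every Auslander-Reiten component with a finite section of an artin algebra is isomorphic to the connecting component of a tilted algebra, compatibly with composition factors. In particular, no regular component consists of two $\tau$-orbits. This settles the remaining finite case of the problem of deciding which translation quivers $\Z\Da$ occur as regular components.
\end{abstract}

\section*{Introduction}

A regular Auslander-Reiten component of an artin algebra is a stable tube or has shape $\Z\Da$, where $\Da$ is a valued quiver without oriented cycles; see \cite{HPR,Zh}. This raises the problem of deciding which $\Da$ occur. Suppose that $\Da$ is finite. It is known that $\Da$ must be symmetrizable and wild, that is, neither Dynkin nor Euclidean. Ringel realized every such $\Da$ with at least three vertices by the connecting component of a tilted algebra; see \cite{R2}. Many infinite quivers were then realized by Crawley-Boevey and Ringel; see \cite{CR}. These constructions leave out the wild quivers with two vertices. They carry positive additive functions, so that the classical obstruction does not apply, and to our knowledge it has remained open whether they occur. The simplest instance asks for a family of almost split sequences $0\to X_{n-1}\to X_n^3\to X_{n+1}\to 0$, with $n$ running through all the integers.

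\medskip

Components with sections are well understood under a vanishing hypothesis. A generalized standard one is the connecting component of a tilted factor algebra; see \cite{L1,Sk}, and \cite{MS} for a survey. It is even standard when the base field is algebraically closed; see \cite[(3.2)]{LP}. Related results for semi-regular components without external short paths are given in \cite{JMS}. We shall show that no such hypothesis is needed to determine the shape. Any component with a finite section is isomorphic, as a valued translation quiver, to the connecting component of some tilted algebra $B$. Its composition factors are obtained by replacing each simple $B$-module by a fixed non-zero semisimple module; see (\ref{main}) and (\ref{shape}). As a consequence, a finite valued quiver is the type of a regular component if and only if it is symmetrizable, wild, and has at least three vertices; see (\ref{regular}). We also obtain a quadratic inequality for the lengths of modules joined by irreducible maps; see (\ref{ineq}) and (\ref{dim}). Components with infinite sections are not considered here.

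\medskip

Our starting point is the method of Liu and Paquette \cite[(1.4), (1.6)]{LP}. Assuming that certain morphisms across a section vanish, they use sink morphisms to identify the section with a path category, and then extend this identification one mesh at a time. We factor out the unwanted morphisms instead of assuming that they vanish. Their first step then attaches a hereditary algebra $H$ to any finite section. The new observation is that the lengths along the section define a weight for which $H$ has no non-zero semistable module; see (\ref{unstable}). Such a weight comes from a tilting module. This last fact is a special case of a theorem of Asai \cite{As}, of which we include a short proof. The second step of Liu and Paquette, carried out in the Grothendieck group, completes the argument.

\section{Hereditary algebras attached to sections}

We fix a commutative artinian ring $R$, and write $|M|$ for the length of an $R$-module $M$. In this section, $\cC$ is a Krull-Schmidt additive $R$-category whose morphism modules have finite length. For source morphisms, sink morphisms and almost split sequences in $\cC$, we follow \cite{L3} and \cite[Section 1]{LP}. Given indecomposable objects $X$ and $Y$, put
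$$k_X=\End(X)/\rad(X,X)\qquad\text{and}\qquad \irr(X,Y)=\rad(X,Y)/\rad^2(X,Y).$$
The Auslander-Reiten quiver of $\cC$ has an arrow $X\to Y$ if $\irr(X,Y)\ne 0$, valued by the dimensions of $\irr(X,Y)$ over $k_X$ and over $k_Y$. The first dimension is the multiplicity of $X$ in the domain of a sink morphism for $Y$, and the second is the multiplicity of $Y$ in the codomain of a source morphism for $X$, whenever these morphisms exist; see \cite{Bau}.

\medskip

Let $\Sa$ be a finite non-empty set of pairwise non-isomorphic indecomposable objects. We call $\Sa$ {\it sectional} if every $X\in\Sa$ has a sink morphism $g:E\to X$ with a pseudo-kernel $K\to E$ such that $K$ has no direct summand in $\Sa$. Here $K=0$ is allowed. Let $T$ be the direct sum of the objects in $\Sa$, and let $\cI$ be the ideal of those morphisms which factor through an object with no direct summand in $\Sa$. We consider the artin algebra and the functor
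$$H=\End(T)/\cI(T,T),\qquad \Psi=\Hom(T,-)/\cI(T,-):\cC\to\md H,$$
where $\md H$ is the category of finitely generated right $H$-modules. For $X\in\Sa$, we write $P_X=\Psi X$ and $S_X=P_X/\rad P_X$.

The proof of the second statement below is adapted from that of \cite[(1.6)]{LP}. Compare also the results on sectional paths in \cite{IT}.

\begin{Lemma}\label{hereditary}
Let $\Sa$ be a sectional set in $\cC$.
\begin{enumerate}[$(1)$]
\item The functor $\Psi$ is full on $\add T$ and vanishes on the indecomposable objects not in $\add T$. The $P_X$ with $X\in\Sa$ represent the indecomposable projective $H$-modules without repetition, and $\End(S_X)\cong k_X$.
\item The algebra $H$ is hereditary.
\item If $X,Y\in\Sa$, then $\irr(X,Y)\cong\irr(P_X,P_Y)$ as bimodules, and $|\Ext^1_H(S_Y,S_X)|=|\irr(X,Y)|$.
\end{enumerate}
\end{Lemma}

\begin{proof}
A morphism of $\cI$ between objects of $\add T$ is a composite of two radical morphisms. In particular, $\cI(T,T)$ lies in the radical of $\End(T)$. Now $\Hom(T,-)$ identifies $\add T$ with the finitely generated projective $\End(T)$-modules, and $\Psi$ is its reduction modulo $\cI(T,T)$. This gives Statement (1).

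Let $X\in\Sa$, with $g:E\to X$ and $K\to E$ as in the definition. Since $g$ is a sink morphism, the image of $\Psi g$ is $\rad P_X$. We claim that $\Psi g$ is injective. Let $v:T\to E$ satisfy $gv=ba$, where $a:T\to W$, $b:W\to X$, and $W$ has no direct summand in $\Sa$. As $b$ is not a retraction, $b=gc$ for some $c:W\to E$. Then $g(v-ca)=0$, and so $v-ca$ factors through $K$. Hence $v$ belongs to $\cI$, as claimed. Thus $\rad P_X\cong\Psi E$ is projective, and Statement (2) follows.

Finally, we have seen that $\cI(X,Y)\subseteq\rad^2(X,Y)$. Modulo $\cI$, each element of $\rad^2(X,Y)$ is a sum of composites of radical morphisms between objects in $\Sa$. Therefore $\irr(X,Y)$ is the corresponding component of $\rad H/\rad^2H$. Since $H$ is hereditary, this component is $\irr(P_X,P_Y)$, and it has the same length as $\Hom(\rad P_Y,S_X)\cong\Ext^1_H(S_Y,S_X)$.
\end{proof}

We need just one property of the length of a module.

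\begin{Defn}
A {\it gauge} on $\cC$ is a function $\lambda$ from the isomorphism classes of objects to $\Z$ which is additive on direct sums, positive on non-zero objects, and satisfies the following condition: every non-invertible morphism $X\to Y$ with $\lambda(X)=\lambda(Y)$ factors through an object $Z$ with $\lambda(Z)<\lambda(X)$.
\end{Defn}

Let $K_0(H)$ be the Grothendieck group of $\md H$. Since $H$ is hereditary, the classes $[P_X]$ form a basis of it. So a gauge $\lambda$ defines a homomorphism $\theta_\lambda:K_0(H)\to\Z$ by $\theta_\lambda(P_X)=\lambda(X)$. Given a homomorphism $\theta:K_0(H)\to\Z$, a module $N$ is called {\it $\theta$-semistable} if $\theta(N)=0$ and $\theta(N')\ge 0$ for all submodules $N'$ of $N$; see \cite{K}.

The next lemma is the key to our results. One may view it as an extension of the fact that an irreducible map is either injective or surjective.

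\begin{Lemma}\label{unstable}
If $\Sa$ is a sectional set and $\lambda$ is a gauge on $\cC$, then no non-zero $H$-module is $\theta_\lambda$-semistable.
\end{Lemma}

\begin{proof}
Write $\theta=\theta_\lambda$, and let $N\ne 0$ be a module with $\theta(N)=0$. By Lemma \ref{hereditary}, there is an exact sequence
$$0\longrightarrow\Psi T_1\stackrel{\Psi f}{\longrightarrow}\Psi T_0\longrightarrow N\longrightarrow 0,$$
where $f:T_1\to T_0$ is a morphism in $\add T$. We have $\lambda(T_1)=\lambda(T_0)$, and $f$ is not invertible. Hence $f=hg$, with $g:T_1\to Z$, $h:Z\to T_0$ and $\lambda(Z)<\lambda(T_1)$.

Let $Q$ be the image of $\Psi h$. As a submodule of $\Psi T_0$, it is projective, and so it is a direct summand of $\Psi Z$. The module $\Psi Z$ is projective, and $\theta(\Psi Z)$ is the gauge of a maximal direct summand of $Z$ lying in $\add T$. Since $\theta$ is non-negative on projective modules, we get
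$$\theta(Q)\le\theta(\Psi Z)\le\lambda(Z)<\lambda(T_1)=\theta(\Psi T_1).$$
Moreover, $Q$ contains the image of $\Psi f$. Therefore $Q/\Psi T_1$ is a submodule of $N$ on which $\theta$ is negative.
\end{proof}

We now describe the homomorphisms $\theta$ with this property. As in \cite{BKT}, let $\cF_\theta$ consist of the modules all of whose non-zero submodules have $\theta>0$, and let $\cT_\theta$ consist of the modules all of whose non-zero quotients have $\theta<0$. Denote by $\cH_\theta$ the full subcategory of $D^b(\md H)$ of the objects $N\oplus S[-1]$ with $N\in\cF_\theta$ and $S\in\cT_\theta$. The Euler form on $K_0(H)=K_0(D^b(\md H))$ is
$$\langle Z,Z'\rangle=\textstyle\sum_i(-1)^i|\Hom(Z,Z'[i])|.$$
The following statement is essentially known; see \cite{As}. Our construction of injective objects follows the idea of \cite{Ric} and \cite{KY}.

\begin{Lemma}\label{tilting}
Let $H$ be a hereditary artin $R$-algebra with $n$ simple modules. Let $\theta:K_0(H)\to\Z$ be positive on the indecomposable projective modules, and assume that no non-zero module is $\theta$-semistable.
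\begin{enumerate}[$(1)$]
\item The pair $(\cT_\theta,\cF_\theta)$ is a torsion pair, and $\cF_\theta$ contains the projective modules. The category $\cH_\theta$ is abelian, its objects have finite length, and it has exactly $n$ simple objects $L_1,\dots,L_n$.
\item Each $L_j$ has an injective hull $U_j$ in $\cH_\theta$. It lies in $\cF_\theta$, and $U=U_1\oplus\cdots\oplus U_n$ is a tilting $H$-module.
\item We have $\theta=\langle-,u\rangle$, where $u=\sum_jc_j[U_j]$ and $c_j=\theta(L_j)/|\End(L_j)|>0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Clearly $\Hom(\cT_\theta,\cF_\theta)=0$. Given a module $N$, choose a submodule $N'$ with $\theta(N')$ as small as possible, and of least length subject to this. Then $N'\in\cT_\theta$, and $\theta\ge 0$ on the submodules of $N/N'$. Any of these submodules with $\theta=0$ is semistable, and hence zero. Thus $N/N'\in\cF_\theta$, and we have a torsion pair. Submodules of projective modules are projective, so $H\in\cF_\theta$.

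By \cite[(I.2.1)]{HRS}, $\cH_\theta$ is the heart of a bounded t-structure on $D^b(\md H)$. The additive function $\theta$ takes positive integer values on its non-zero objects, which therefore have finite length. The simple objects of $\cH_\theta$ give a basis of its Grothendieck group. As this group is $K_0(H)$, there are $n$ of them.

(2) Each simple object of $\cH_\theta$ lies in $\cF_\theta$ or in $\cT_\theta[-1]$. Let $F_1,\dots,F_r$ be those of the first kind, and put $N_0=H\oplus F_1\oplus\cdots\oplus F_r$. The $F_i$ are pairwise orthogonal, and their endomorphism rings are division rings. So we can form successive universal extensions
$$0\longrightarrow N_m\longrightarrow N_{m+1}\longrightarrow W_m\longrightarrow 0,\qquad W_m\in\add(F_1\oplus\cdots\oplus F_r),$$
such that the connecting maps $\Hom(F_i,W_m)\to\Ext^1_H(F_i,N_m)$ are bijective for all $i$. Every $N_m$ lies in $\cF_\theta$. By construction,
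\begin{enumerate}[(a)]
\item $\Hom(F_i,N_m)\to\Hom(F_i,N_{m+1})$ is bijective, whereas $\Ext^1_H(F_i,N_m)\to\Ext^1_H(F_i,N_{m+1})$ is zero.
\end{enumerate}
Let $S[-1]$ be a simple object of the second kind. Then $\Hom(S,W_m)=0$, and also $\Ext^1_H(S,W_m)=\Hom(S[-1],W_m)=0$. Hence
\begin{enumerate}[(b)]
\item $\Hom(S,N_m)=0$, and $\Ext^1_H(S,N_m)\to\Ext^1_H(S,N_{m+1})$ is bijective.
\end{enumerate}
Consider the cohomological functor $\Phi=\varinjlim_m\Hom(-,N_m)$ on $D^b(\md H)$. By (a) and (b), it takes all shifts of the $L_j$ to $R$-modules of finite length. Since the $L_j$ generate $D^b(\md H)$ as a triangulated category, $\Phi(H)=\bigcup_mN_m$ has finite length. Consequently, $W_m=0$ for some $m$.

For this $m$, we have $\Ext^1_H(F_i,N_m)=0$ and $\Hom(S[-1],N_m[1])=\Ext^2_H(S,N_m)=0$. Thus $N_m$ is injective in $\cH_\theta$. It contains every $F_i$. It also contains every simple object $S[-1]$: indeed, $S$ is not projective, so that $\Ext^1_H(S,H)\ne 0$, and then $\Hom(S[-1],N_m)\ne 0$ by (b). Hence each $L_j$ has an injective hull $U_j$, which is a direct summand of $N_m$. The module $U$ has no self-extensions and has $n$ non-isomorphic indecomposable summands. So it is a tilting module; see \cite{HR}.

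(3) If $Z\in\cH_\theta$, then $\Hom(Z,U_j[i])$ vanishes for $i<0$ since both objects are in the heart, for $i=1$ since $U_j$ is injective, and for $i>1$ since $H$ is hereditary. It follows that $\langle L_i,U_j\rangle=\delta_{ij}|\End(L_j)|$. Thus $\theta$ and $\langle-,u\rangle$ agree on the basis $[L_1],\dots,[L_n]$.
\end{proof}

\begin{Theo}\label{ineq}
Let $\cC$ be a Krull-Schmidt additive $R$-category whose morphism modules have finite length. If $\Sa$ is a sectional set and $\lambda$ is a gauge on $\cC$, then
$$\sum_{X\in\Sa}\frac{\lambda(X)^2}{|k_X|}\;>\;\sum_{X,Y\in\Sa}\frac{|\irr(X,Y)|}{|k_X|\,|k_Y|}\,\lambda(X)\lambda(Y).$$
\end{Theo}

\begin{proof}
By Lemmas \ref{hereditary} and \ref{unstable}, we may apply Lemma \ref{tilting} to $\theta=\theta_\lambda$. Write $u=\sum_Xu_X[S_X]$. Then $\lambda(X)=\langle P_X,u\rangle=u_X|k_X|$. By Lemma \ref{hereditary},
$$\langle S_Y,S_X\rangle=\delta_{XY}|k_X|-|\irr(X,Y)|.$$
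Hence the difference of the two sides of the inequality is $\langle u,u\rangle=\sum_jc_j\theta(U_j)$, which is positive.
\end{proof}

\section{Specialization to length categories}

In this section, $\cA$ is an abelian $R$-category whose objects and morphism modules all have finite length. Its Grothendieck group $K_0(\cA)$ is free on the classes of the simple objects. By a {\it weight} we mean a homomorphism $\lambda:K_0(\cA)\to\Z$ which is positive on these classes; the composition length is an example. Every weight is a gauge. Indeed, a non-invertible morphism $f:X\to Y$ with $\lambda(X)=\lambda(Y)$ cannot be a monomorphism, and so $\lambda({\rm Im}f)<\lambda(X)$.

Recall that a sink morphism in $\cA$ either is a monomorphism or is the last map of an almost split short exact sequence, and dually for source morphisms. Thus a finite set $\Sa$ of indecomposable objects having sink morphisms is sectional provided that $\tau X\notin\Sa$ whenever $X\in\Sa$ and $\tau X$ is defined. By Lemmas \ref{unstable} and \ref{tilting}, each weight then gives a tilting module over the algebra $H$ attached to $\Sa$. We show that the weight does not matter.

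\begin{Lemma}\label{factors}
Let $\Sa$ be a sectional set in $\cA$.
\begin{enumerate}[$(1)$]
\item The category $\cH=\cH_{\theta_\lambda}$ is the same for all weights $\lambda$.
\item There are non-zero semisimple objects $D_1,\dots,D_n$ in $\cA$ such that $[X]=\sum_j[P_X:L_j]\,[D_j]$ for all $X\in\Sa$, where $[P_X:L_j]$ is the Jordan-H\"older multiplicity in $\cH$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\lambda,\mu$ be weights, and put $\theta_t=(1-t)\theta_\lambda+t\theta_\mu$ for $0\le t\le 1$. Suppose that a module $N$ lies in $\cF_{\theta_0}$ but not in $\cF_{\theta_1}$. Consider
$$m(t)=\min\{\theta_t(N')\mid 0\ne N'\subseteq N\}.$$
The submodules of $N$ have finitely many classes in $K_0(H)$. So $m$ is the minimum of finitely many affine functions with integer coefficients. Since $m(0)>0\ge m(1)$, it vanishes at some rational $t$ with $0<t\le 1$. A submodule $N'$ attaining the minimum at $t$ is $\theta_t$-semistable. This contradicts Lemma \ref{unstable}, because a positive multiple of $(1-t)\lambda+t\mu$ is a weight. By symmetry, $\cF_{\theta_0}=\cF_{\theta_1}$. The two torsion pairs therefore coincide, which proves Statement (1).

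Define $\Theta:K_0(H)\to K_0(\cA)$ by $\Theta[P_X]=[X]$, so that $\theta_\lambda=\lambda\circ\Theta$. By Statement (1), $\lambda(\Theta[L_j])>0$ for every weight $\lambda$. The values of a weight on the simple objects are arbitrary positive integers. Hence the coordinates of $\Theta[L_j]$ are non-negative and not all zero. That is, $\Theta[L_j]=[D_j]$ for some non-zero semisimple object $D_j$. Applying $\Theta$ to $[P_X]=\sum_j[P_X:L_j]\,[L_j]$ yields Statement (2).
\end{proof}

Let $\Ga$ be a connected component of the Auslander-Reiten quiver of $\cA$. A {\it section} of $\Ga$ is a connected, convex, full subquiver $\Da$ without oriented cycles which contains exactly one vertex from each $\tau$-orbit. The map $\tau^{-m}X\mapsto(m,X)$, for $X\in\Da$, then embeds $\Ga$ in $\Z\Da$; see \cite[(2.3)]{L2}. The arrows of $\Ga$ arise from those of $\Da$ by passing through meshes, and the valuation of an arrow $Y\to Z$ in a mesh determines that of $\tau Z\to Y$. So we may regard $\Ga$ as a full valued translation subquiver of $\Z\Da$ which contains $\Da$ and meets each $\tau$-orbit in an interval.

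\medskip

We shall also use the following facts from tilting theory; see \cite{HR,R2}. Let $H$ be a connected hereditary artin algebra, $U$ a tilting $H$-module, and $B=\End_H(U)$. The modules $\Hom_H(U,I)$, with $I$ indecomposable injective, form a section of a component $\Ga_U$ of the Auslander-Reiten quiver of $B$, called the {\it connecting component}. This section is isomorphic to the valued quiver formed by the indecomposable injective $H$-modules, and hence, through the Nakayama functor, to the one formed by the indecomposable projective $H$-modules. Moreover, $\Ga_U$ is regular if and only if $U$ is a regular module.

\begin{Theo}\label{main}
Let $\Ga$ be a connected component of the Auslander-Reiten quiver of $\cA$ in which every object has a sink morphism and a source morphism. If $\Ga$ has a finite section, then there exist a tilted algebra $B=\End_H(U)$, an isomorphism of valued translation quivers
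$$\Ga\longrightarrow\Ga_U:\ X\mapsto X',$$
and a homomorphism $\varphi:K_0(B)\to K_0(\cA)$ taking the class of each simple module to the class of a non-zero semisimple object, such that $[X]=\varphi[X']$ for all $X\in\Ga$.
\end{Theo}

\begin{proof}
Let $\Da$ be a finite section. No vertex of $\Da$ is $\tau$-periodic, since $\Da$ is convex and has no oriented cycle. Hence its vertices form a sectional set. Let $H$, $U$ and $D_1,\dots,D_n$ be given by Lemmas \ref{hereditary}, \ref{tilting} and \ref{factors}. Since $\Da$ is connected, so is $H$. Put $B=\End_H(U)$, and let $\varphi$ take the class of the top of $\Hom_H(U,U_j)$ to $[D_j]$.

For $X\in\Da$, let $I_X$ be the injective hull of $S_X$ in $\md H$, and put $X'=\Hom_H(U,I_X)$. By Lemma \ref{hereditary}(3), the modules $X'$ form a section of $\Ga_U$ which is isomorphic to $\Da$ as a valued quiver. Since $U_j$ is the injective hull of $L_j$ in $\cH$, we have $k_{U_j}\cong\End(L_j)$. Thus the multiplicity of the $j$-th simple $B$-module in $X'$ is
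$$\frac{|\Hom(U_j,I_X)|}{|k_{U_j}|}=\frac{|\Hom(P_X,U_j)|}{|\End(L_j)|}=[P_X:L_j].$$
By Lemma \ref{factors}(2), $[X]=\varphi[X']$ for all $X\in\Da$.

Regard both $\Ga$ and $\Ga_U$ as subquivers of $\Z\Da$. It remains to prove the following statement for every vertex $v$ of $\Z\Da$.

\smallskip
$(*)$ {\it The vertex $v$ lies in $\Ga$ if and only if it lies in $\Ga_U$. In this case, $\varphi$ takes its class in $K_0(B)$ to its class in $K_0(\cA)$.}
\smallskip

We know this for the vertices $(0,X)$. The vertices $(m,X)$ with $m\ge 0$ form a quiver without oriented cycles in which each vertex has finitely many predecessors. So let $v=(m,X)$ with $m>0$, and assume that $(*)$ holds for the proper predecessors of $v$ in this quiver. If $\tau v$ lies in neither component, then the same is true of $v$. Otherwise, $\tau v$ represents an object $Y\in\Ga$ and a module $Y'\in\Ga_U$ with $[Y]=\varphi[Y']$. Let $Y\to E$ and $Y'\to E'$ be source morphisms. The indecomposable summands of $E$, respectively of $E'$, are the immediate successors of $\tau v$ in $\Z\Da$ which lie in $\Ga$, respectively in $\Ga_U$. Their multiplicities are given by the valuation of $\Z\Da$. The induction hypothesis applies to these vertices, and therefore $[E]=\varphi[E']$.

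Let $\lambda$ be the composition length in $\cA$. Then $\lambda'=\lambda\circ\varphi$ is a weight on $\md B$. The morphism $Y\to E$ is a proper monomorphism if $\tau^-Y$ is defined, and a proper epimorphism otherwise. Thus $v\in\Ga$ if and only if $\lambda(E)>\lambda(Y)$. In the same way, $v\in\Ga_U$ if and only if $\lambda'(E')>\lambda'(Y')$. These two inequalities are identical. When they hold, the almost split sequences give
$$[\tau^-Y]=[E]-[Y]=\varphi([E']-[Y'])=\varphi[\tau^-Y'].$$
This proves $(*)$ for $m\ge 0$. For $m<0$, one argues dually with sink morphisms.
\end{proof}

The case of two $\tau$-orbits can be read off directly from Theorem \ref{ineq}.

\begin{Theo}\label{two}
The Auslander-Reiten quiver of $\cA$ has no connected component of shape $\Z\Da$, where $\Da$ has two vertices.
\end{Theo}

\begin{proof}
Suppose that there is such a component. Its objects can be numbered as $X_n$, with $n\in\Z$, so that its arrows are $X_n\to X_{n+1}$ and its almost split sequences are
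$$0\longrightarrow X_{n-1}\longrightarrow X_n^{a_n}\longrightarrow X_{n+1}\longrightarrow 0.$$
Let $\lambda_n$ be the length of $X_n$, and put $f_n=|k_{X_n}|$. Then $a_n\lambda_n=\lambda_{n-1}+\lambda_{n+1}$ and $|\irr(X_n,X_{n+1})|=a_nf_n$. Moreover, $f_{n-1}=f_{n+1}$, because the end terms of an almost split sequence have isomorphic residue division rings. The set $\{X_n,X_{n+1}\}$ is sectional, and Theorem \ref{ineq} gives
$$\frac{\lambda_n^2}{f_n}+\frac{\lambda_{n+1}^2}{f_{n+1}}\;>\;\frac{a_n\lambda_n\lambda_{n+1}}{f_{n+1}}\;=\;\frac{\lambda_{n-1}\lambda_{n+1}}{f_{n+1}}+\frac{\lambda_{n+1}^2}{f_{n+1}}.$$
Setting $y_n=\lambda_n^2/f_n$, we obtain $y_n^2>y_{n-1}y_{n+1}$ for all $n\in\Z$. However, the $y_n$ are positive rational numbers with common denominator $f_0f_1$. One of them is therefore minimal, and it violates this inequality.
\end{proof}

\begin{Rem}
The objects of $\cA$ need to have finite length. Let $H$ be a wild hereditary algebra with two simple modules. Its derived category has a component of shape $\Z\Da$, where $\Da$ has two vertices; compare \cite[(2.3)]{LP}. This is also a component of the abelian category obtained by tilting $\md H$ at the torsion class of preinjective modules.
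\end{Rem}

\section{Specialization to module categories of algebras}

We now take $\cA=\md A$, where $A$ is an artin algebra. Every indecomposable module has a sink morphism and a source morphism; see \cite{ARS}. As connecting components have finite sections, Theorem \ref{main} yields the following classification.

\begin{Theo}\label{shape}
A valued translation quiver with a finite section is isomorphic to an Auslander-Reiten component of some artin algebra if and only if it is isomorphic to a connecting component of some tilted algebra.
\end{Theo}

We can now answer the question from the introduction. The second half of the next statement is Ringel's theorem.

\begin{Theo}\label{regular}
Let $\Ga$ be a regular Auslander-Reiten component of an artin algebra. If $\Ga$ has finitely many $\tau$-orbits, then $\Ga\cong\Z\Da$, where $\Da$ is a symmetrizable wild valued quiver with at least three vertices. Conversely, every finite connected valued quiver without oriented cycles which has these three properties arises in this way.
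\end{Theo}

\begin{proof}
A stable tube has infinitely many $\tau$-orbits. Hence $\Ga\cong\Z\Da$ with $\Da$ finite; see \cite{HPR,Zh}. By Theorem \ref{main}, $\Ga\cong\Ga_U$, where $U$ is a tilting module over a hereditary artin algebra $H$ of type $\Da$. In particular, $\Da$ is symmetrizable. Since $\Ga_U$ is regular, so is $U$, and hence $\Da$ is not Dynkin. Nor is it Euclidean, for the summands of $U$ give a basis of $K_0(H)$, whereas the regular modules over a tame hereditary algebra have defect zero; see \cite{DR}. By Theorem \ref{two}, $\Da$ has at least three vertices.

Conversely, a quiver $\Da$ as stated is the type of a hereditary artin algebra; see \cite{DR}. This algebra has a regular tilting module, whose connecting component is regular of shape $\Z\Da$; see \cite{R2}.
\end{proof}

\begin{Cor}
An Auslander-Reiten component of an artin algebra which has a section with two vertices is isomorphic to the preprojective or the preinjective component of a hereditary algebra with two simple modules.
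\end{Cor}

\begin{proof}
In Theorem \ref{main}, we have $U=U_1\oplus U_2$. The $\End_H(U_j)$ are division rings, and one of $\Hom_H(U_1,U_2)$ and $\Hom_H(U_2,U_1)$ is zero; see \cite[Section 4]{HR}. Hence $B$ is hereditary. Its component $\Ga_U$ is not regular by Theorem \ref{regular}, and so it is preprojective or preinjective.
\end{proof}

Over an algebraically closed field, our results also determine the possible dimensions. Here we draw $\dim\irr(X,Y)$ arrows from $X$ to $Y$, and tilting modules are allowed to have repeated summands.

\begin{Cor}\label{dim}
Let $A$ be a finite-dimensional algebra over an algebraically closed field $k$.
\begin{enumerate}[$(1)$]
\item Let $Q$ be a full subquiver of the Auslander-Reiten quiver of $A$ with $n\ge 1$ vertices, none of which is the translate of a vertex of $Q$. Then $Q$ has no oriented cycle, and $(\dim X)_{X\in Q}$ is the dimension vector of a tilting representation of $Q$. In particular,
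$$\sum_{X\in Q}(\dim X)^2-\sum_{X\to Y\ {\rm in}\ Q}\dim X\cdot\dim Y\;\ge\;n.$$
\item Every Auslander-Reiten component of $A$ with a finite section admits a dimension-preserving isomorphism onto a connecting component of a tilted $k$-algebra.
\end{enumerate}
\end{Cor}

\begin{proof}
Take $R=k$ and the weight $\lambda=\dim_k$. By Lemma \ref{hereditary}, $H$ is a finite-dimensional path algebra whose modules are the representations of $Q^{\rm op}$. In Lemma \ref{tilting}, each $c_j=\theta_\lambda(L_j)$ is a positive integer. So $V=\bigoplus_jU_j^{c_j}$ is a tilting module with $\dim\Hom(P_X,V)=\dim X$ for all $X\in Q$. Its dual is the required representation of $Q$. The left-hand side of the inequality equals $\langle V,V\rangle=\dim\End_H(V)$, which is at least $n$.

If $Q$ is a section, then $c_j=\dim D_j$. The algebra $\End_H(V)$ is Morita equivalent to $\End_H(U)$, and its $j$-th simple module has dimension $c_j$. Thus Statement (2) follows from Theorem \ref{main}.
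\end{proof}

\begin{Rem}
The isomorphism in Theorem \ref{main} need not come from an equivalence of categories, even for regular components. Let $B=\End_H(U)$ be basic over an algebraically closed field, with $U$ regular. Let $A$ be the subalgebra obtained by identifying a source and a sink of the quiver of $B$. The simple $A$-module $S$ at the new vertex is a node, and the Auslander-Reiten quiver of $A$ is obtained from that of $B$ by identifying a simple injective module with a simple projective module; see \cite{MV}. Hence $\Ga_U$ is also a regular component for $A$. Since its section is sincere over $B$, it contains modules $X$ and $Y$ with a non-zero composite $X\to S\to Y$ in $\md A$. This composite lies in the infinite radical. So the component is not generalized standard for $A$, and the results of \cite{L1,Sk} do not apply to it.
\end{Rem}

\end{document}
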